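\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cat}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\coi}{\operatorname{coind}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title[Cluster characters and the Tits form]{Cluster characters, periodicity and the Tits form of a maximal green sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A maximal green sequence in a 2-Calabi--Yau cluster category determines a quadratic form, which extends the Tits form of an acyclic quiver. We compute the homology of the cone of positive vectors on which this form is negative, provided that the suspension fixes no non-zero tropical point. The cone is contractible if the category is not periodic. If it is periodic, the cone is empty or has the homology of an odd-dimensional sphere. The proof identifies the suspension-invariant positive specialisations of Palu's cluster character with the critical points of a dilogarithm potential.
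\end{abstract}

\maketitle

\section*{Introduction}

The cluster algebras of S.~Fomin and A.~Zelevinsky \cite{FZ1} are modelled by 2-Calabi--Yau triangulated categories. Such categories were constructed for acyclic quivers in \cite{BMRRT}, and for Jacobi-finite quivers with potential in \cite{Am}. The passage from objects to Laurent polynomials is provided by the map of P.~Caldero and F.~Chapoton \cite{CC}, which Y.~Palu \cite{Pa} extended to an arbitrary cluster-tilting object.

Two features of the acyclic case have no complete counterpart in this generality:
\begin{enumerate}
\item[a)] the cluster character is a bijection from \emph{all} indecomposable rigid objects to the cluster variables \cite{CK};
\item[b)] the behaviour of the category is governed by a quadratic form, the Tits form \cite{Ka}.
\end{enumerate}
Statement a) holds in general for the rigid objects which can be reached by mutations \cite{CKLP}. Whether there are others is the subject of the reachability conjecture; see \cite{Yu} for recent progress. We regard this as the main question left by \cite{Pa}, and \emph{this article does not settle it}. Our result is more modest, and concerns b).

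For a Dynkin quiver, the Tits form is positive and the suspension of the cluster category is periodic. For a wild quiver, the suspension is not periodic, and the positive vectors on which the form is negative make up a contractible cone. Outside the acyclic case, periodicity no longer forces finite type: the products of two Dynkin diagrams are periodic \cite{Ke2}, and most of them have infinite type. It is therefore not obvious which property of a quadratic form should detect periodicity.

We show that a topological property does. Each maximal green sequence \cite{Ke1} gives a quadratic form $q$, with one variable per mutation. Let $Z$ be the cone of positive vectors on which $q$ is negative. Under a regularity condition, which for acyclic quivers excludes only the Euclidean components, $Z$ is contractible exactly when the category is not periodic. In the periodic case, $Z$ is empty or is a homology sphere of odd dimension. The last possibility does not occur for the Tits form of an acyclic quiver. It does occur for the Grassmannian $\Gr(3,10)$.

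Several ingredients come from earlier work. Quadratic forms of mutation sequences appear in the partition $q$-series of Kato and Terashima \cite{KT1}, \cite{KT2}. The potential we use is that of Nahm's equation, usually studied for positive definite forms \cite{Za}. Its relation to mutations appears in \cite{GNR} and in the work of Mizuno \cite{Mz1}, \cite{Mz2}, who also derives a positivity property from periodicity. For bipartite recurrent quivers, Galashin and Pylyavskyy \cite{GP} showed that Zamolodchikov periodicity is equivalent to the existence of a positive fixed point. Ishibashi \cite{Is} constructs fixed points of finite groups of cluster transformations by convexity. The Morse theory of finite-dimensional generating functions goes back to Chaperon \cite{Ch}. What we add is the determination of the topology of $Z$, with no positivity assumption on $q$.

Section~\ref{s:main} fixes the notation and states the theorem. Section~\ref{s:susp} relates periodicity to invariant cluster characters. In section~\ref{s:form}, these characters are identified with critical points. Section~\ref{s:dicho} contains the proof of the theorem and two consequences, and section~\ref{s:ex} gives examples.

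\section{Main result}\label{s:main}

Let $(Q,W)$ be a non-degenerate Jacobi-finite quiver with potential over $\mathbb{C}$, with vertices $1,\ldots,n$. Let $\cat$ be its cluster category \cite{Am}, with suspension $\Sigma$ and canonical cluster-tilting object $T=T_1\oplus\cdots\oplus T_n$. Put $\Lambda=\operatorname{End}(T)$ and $F=\cat(T,?)$. The simple modules $S_i$ and the projective modules $FT_i$ identify $\mathrm{K}_0(\operatorname{mod}\Lambda)$ and $\mathrm{K}_0(\operatorname{proj}\Lambda)$ with $\Z^n$. We write $e_i$ for the standard basis, a dot for the standard scalar product, and $[u]_+=\max(u,0)$.

Let $\langle\;,\;\rangle$ be the antisymmetric form $\langle\;,\;\rangle_a$ of \cite{Pa}, extended to $\R^n$. Let $B$ be its matrix, so that $b_{ij}=\langle S_i,S_j\rangle$. For an object $M$, put $g(M)=-\coi M$. By \cite[sections 2 and 4]{Pa}, the cluster character is
\begin{equation}\label{eq:X}
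X_M=x^{g(M)}\sum_e\chi(\Gr_e FM)\,\hat y^{\,e},\qquad \hat y_j=\prod_i x_i^{b_{ij}},
\end{equation}
and we have
\begin{equation}\label{eq:g}
g(M)+B[FM]=-g(\Sigma M),\qquad -g(M)_i\le\dim\operatorname{Hom}(S_i,FM).
\end{equation}
Moreover $X_{\Sigma T_i}=x_i$, $g(\Sigma T_i)=e_i$ and $g(\Sigma^2T_i)=-e_i$.

An object is \emph{reachable} if it lies in $\operatorname{add}T'$ for some $T'$ obtained from $\Sigma T$ by mutations. We use $g$-vectors, $c$-vectors and $F$-polynomials as in \cite{FZ4}, with initial matrix $B$. A \emph{maximal green sequence} is a finite sequence of mutations, each at a vertex with non-negative $c$-vector, after which all $c$-vectors are non-positive. The following facts are known.

\begin{prop}\label{prop:known}
\begin{enumerate}
\item[a)] The map $X$ takes the mutations of reachable cluster-tilting objects to the mutations of clusters in the coefficient-free cluster algebra of $B$. If $M$ is reachable and indecomposable, the cluster variable $X_M$ has $g$-vector $g(M)$ and $F$-polynomial $\sum_e\chi(\Gr_eFM)y^e$ \cite{DWZ}, \cite{FK}, \cite{Pl}.
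\item[b)] The coefficients of these polynomials are non-negative \cite{LS}.
\item[c)] A rigid object $M$ is determined up to isomorphism by $g(M)$ \cite{DK}.
\item[d)] If a seed has $g$-vectors $g_i$ and $c$-vectors $\gamma_i$, then $g_i\cdot\gamma_j=\delta_{ij}$, and its exchange matrix is $b'_{ij}=\langle\gamma_i,\gamma_j\rangle$. If $\gamma_k\ge0$, the mutation at $k$ replaces $g_k$ by $-g_k+\sum_i[-b'_{ik}]_+g_i$, replaces $\gamma_k$ by $-\gamma_k$, and replaces $\gamma_j$ by $\gamma_j+[b'_{kj}]_+\gamma_k$ for $j\ne k$ \cite{NZ}.
\item[e)] At the end of a maximal green sequence, the $c$-vectors are $-e_1,\ldots,-e_n$ in some order \cite{BDP}.
\end{enumerate}
\end{prop}

Assume that $B$ has a maximal green sequence, and fix one, of length $L$. Let $c_t\in\Z^n_{\ge0}$ be the $c$-vector at which the $t$-th mutation is performed. Put $P=\R_{>0}^L$.

\begin{defi}
The \emph{Tits form} of the sequence is
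$$
q(m)=\sum_{t=1}^L m_t^2+\sum_{s<t}\langle c_s,c_t\rangle\,m_sm_t .
$$
We write $q(m)=m\cdot Am$ with $A$ symmetric. The \emph{negative cone} is
$$
Z=\{m\in P \;:\; q(m)<0\}.
$$
The form is \emph{regular} if $m=0$ is the only vector such that $m\ge0$, $Am\ge0$ and $q(m)=0$. The category $\cat$ is \emph{periodic} if $\Sigma^NT\simeq T$ for some $N\ge1$.
\end{defi}

Inequalities between vectors are meant coordinatewise. Lemma~\ref{lem:reg} shows that $q$ is regular if and only if the suspension fixes no non-zero tropical point. Hence regularity does not depend on the chosen sequence.

\emph{Nahm's equation} for the matrix $A$ is the system
\begin{equation}\label{eq:nahm}
1-z_t=\prod_{s=1}^L z_s^{A_{st}},\qquad 0<z_t<1,\qquad t=1,\ldots,L.
\end{equation}

\begin{theo}\label{theo:main}
Assume that $q$ is regular.
\begin{enumerate}
\item[a)] If $\cat$ is not periodic, then \eqref{eq:nahm} has no solution and $Z$ is contractible.
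\item[b)] If $\cat$ is periodic, then \eqref{eq:nahm} has exactly one solution $z$. The matrix
$$
A+\diag\Big(\frac{z_t}{1-z_t}\Big)
$$
is invertible and has an even number $2r$ of negative eigenvalues. The cone $Z$ is empty if $r=0$, has the integral homology of a circle if $r=1$, and is homotopy equivalent to the sphere $S^{2r-1}$ if $r\ge2$.
\end{enumerate}
In particular, $Z$ is never disconnected.
\end{theo}

The proof is given in section~\ref{ss:proof}.

\section{Coindex and suspension}\label{s:susp}

Regularity is not assumed in this section.

\subsection{The suspension in coordinates}

By proposition~\ref{prop:known} d) and e), the last seed of the green sequence has $g$-vectors $-e_1,\ldots,-e_n$. By c), it corresponds to $\Sigma^2T$. Since $\Sigma$ commutes with mutation, both $\Sigma$ and $\Sigma^{-1}$ preserve the reachable objects.

For $a\in\R^n$, let $\chi_a(M)$ be the value of $X_M$ at $x_i=\exp(a_i)$. Then $\chi_a$ is a real-valued cluster character, and it is positive on reachable objects. Any cluster character which agrees with $\chi_a$ on the $\Sigma T_i$ agrees with it on all reachable objects. This follows from the exchange relations by induction, as in \cite[section 5.2]{Pa}.

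Define $\sigma:\R^n\to\R^n$ by $\sigma(a)_i=\log\chi_a(\Sigma^2T_i)$. Applying the preceding remark to $\chi_a\circ\Sigma$, we get
\begin{equation}\label{eq:sigma}
\chi_a(\Sigma M)=\chi_{\sigma(a)}(M)\qquad\text{for all reachable }M.
\end{equation}

\begin{lem}\label{lem:sigma}
Put $a^0=a$ and, for $t=1,\ldots,L$,
\begin{equation}\label{eq:rec}
m_t=\log\big(1+\exp\langle a^{t-1},c_t\rangle\big),\qquad a^t=a^{t-1}-m_tc_t .
\end{equation}
Then $\sigma(a)=-a^L=\sum_tm_tc_t-a$, and $\sigma$ is a diffeomorphism.
\end{lem}

\begin{proof}
We show by induction that $\chi_a(M)=\exp(g(M)\cdot a^t)$ for each summand $M$ of the cluster-tilting object reached after $t$ steps. This is clear for $t=0$.

Let $M_i$, $g_i$, $\gamma_i$ and $b'_{ij}$ be the data after $t-1$ steps, and let $k$ be the next vertex, so that $\gamma_k=c_t$. The exchange relation reads
$$
\chi_a(M_k)\,\chi_a(M_k^*)=\prod_i\chi_a(M_i)^{[-b'_{ik}]_+}\Big(1+\prod_i\chi_a(M_i)^{b'_{ik}}\Big).
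$$
Since $a^{t-1}=\sum_i(g_i\cdot a^{t-1})\gamma_i$, we have $\sum_ib'_{ik}\,g_i\cdot a^{t-1}=\langle a^{t-1},c_t\rangle$. So the last factor is $\exp(m_t)$. By proposition~\ref{prop:known} d),
$$
\log\chi_a(M_k^*)=g(M_k^*)\cdot a^{t-1}+m_t .
$$
As $g(M_k^*)\cdot c_t=-1$ and $g_i\cdot c_t=0$ for $i\ne k$, the claim holds for $t$.

Taking $t=L$ and $M=\Sigma^2T_i$ gives the formula for $\sigma$. Each map $a^{t-1}\mapsto a^t$ preserves $\langle?,c_t\rangle$, and therefore has a smooth inverse.
\end{proof}

\subsection{Invariant characters}

\begin{lem}\label{lem:finite}
Let $a\in\R^n_{>0}$ and $K>0$. Up to isomorphism, only finitely many reachable indecomposable objects $M$ satisfy both $\chi_a(M)\le K$ and $\chi_a(\Sigma^{-1}M)\le K$.
\end{lem}

\begin{proof}
Write $g=g(M)$ and $s_i=\dim\operatorname{Hom}(S_i,FM)$, and evaluate the $\hat y_i$ at $x=\exp(a)$. All terms of \eqref{eq:X} are non-negative, for $M$ and for $\Sigma^{-1}M$.

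Since $Q$ has no loops, the submodules of $FM$ of class $j[S_i]$ form the Grassmannian of $j$-planes in $\mathbb{C}^{s_i}$. Keeping only these terms and using \eqref{eq:g}, we find
$$
K\ge\chi_a(M)\ge\exp(g\cdot a)(1+\hat y_i)^{s_i}\ge\exp(g\cdot a)(1+\hat y_i)^{[-g_i]_+}.
$$
In $X_{\Sigma^{-1}M}$, keep only the term of the whole module $F\Sigma^{-1}M$. By \eqref{eq:g}, this gives
$$
K\ge\chi_a(\Sigma^{-1}M)\ge\exp(-g\cdot a).
$$
Hence $(1+\hat y_i)^{[-g_i]_+}\le K^2$, so the coordinates of $g$ are bounded below. They are also bounded above, because $g\cdot a\le\log K$ and all $a_i$ are positive. We conclude by proposition~\ref{prop:known} c).
\end{proof}

\begin{prop}\label{prop:fix}
\begin{enumerate}
\item[a)] The category $\cat$ is periodic if and only if $\sigma$ has a fixed point.
\item[b)] If the set of fixed points is compact and non-empty, it consists of a single point $a$, and $\det(1-d_a\sigma)>0$.
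\end{enumerate}
\end{prop}

\begin{proof}
a) Suppose that $\sigma(a)=a$. Then $\exp(2a_i)=\chi_a(\Sigma T_i)\chi_a(\Sigma^2T_i)$ is a value of the $F$-polynomial of $\Sigma^2T_i$ at a positive point. It exceeds $1$, since $F\Sigma^2T_i\ne0$. So all $a_i$ are positive. By \eqref{eq:sigma}, the number $\chi_a(\Sigma^kT_i)$ does not depend on $k\in\Z$. Lemma~\ref{lem:finite} shows that the $\Sigma$-orbit of each $T_i$ is finite, so $\cat$ is periodic.

For the converse we use a convexity argument, as in \cite{Is}. Choose $N\ge2$ with $\Sigma^NT_i\simeq T_i$ for all $i$. By \eqref{eq:sigma}, we have $\sigma^N=1$, and the function
$$
H(a)=\sum_{k=1}^N\sum_{i=1}^n\chi_a(\Sigma^kT_i)
$$
is $\sigma$-invariant. It is a sum of exponentials of linear forms with positive coefficients, in which $\exp(a_i)$ and $\exp(-a_i)$ occur for each $i$. Thus $H$ is strictly convex and proper. Its only critical point is its strict minimum, and this point is fixed by $\sigma$.

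b) By a), the diffeomorphism $\sigma$ has finite order. Its fixed set $\mathcal F$ is therefore a submanifold, with tangent space $\ker(1-d_a\sigma)$ at $a$. Let $a$ be a point at which $H$ is maximal on $\mathcal F$. The linear form $d_aH$ is invariant under $d_a\sigma$ and vanishes on the invariant vectors. By averaging, it vanishes. So $a$ is the strict minimum of $H$, and $\mathcal F=\{a\}$.

It follows that the eigenvalues of the real matrix $d_a\sigma$ are roots of unity different from $1$. Each eigenvalue $-1$ contributes the factor $2$ to $\det(1-d_a\sigma)$, and each pair of conjugate eigenvalues contributes a positive factor.
\end{proof}

\section{The Tits form}\label{s:form}

Consider the potential
$$
f:P\to\R,\qquad f(m)=\frac12\,q(m)+\sum_{t=1}^L\Li(e^{-m_t}).
$$
Its partial derivatives and its Hessian are
\begin{equation}\label{eq:grad}
\partial_tf=(Am)_t+\log(1-e^{-m_t}),\qquad
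\operatorname{Hess}f=A+\diag\Big(\frac1{e^{m_t}-1}\Big).
\end{equation}
Under $z_t=e^{-m_t}$, the critical points of $f$ become the solutions of \eqref{eq:nahm}, and the Hessian becomes the matrix in theorem~\ref{theo:main}.

\subsection{Critical points}

For any $m\in\R^L$, put
$$
\alpha(m)=\frac12\sum_sm_sc_s,\qquad \alpha^t(m)=\alpha(m)-\sum_{s\le t}m_sc_s .
$$
By antisymmetry,
\begin{equation}\label{eq:key}
\langle\alpha^{t-1}(m),c_t\rangle
=-\frac12\sum_{s<t}\langle c_s,c_t\rangle m_s-\frac12\sum_{s>t}\langle c_t,c_s\rangle m_s
=m_t-(Am)_t .
\end{equation}
The determinant formula below is of the same kind as those in \cite{Mz1}.

\begin{prop}\label{prop:crit}
The map $\alpha$ is a bijection from the critical points of $f$ to the fixed points of $\sigma$. If $m$ is critical and $a=\alpha(m)$, then
$$
\det(1-d_a\sigma)=2^n\prod_t(1-e^{-m_t})\cdot\det\operatorname{Hess}f(m).
$$
\end{prop}

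\begin{proof}
By \eqref{eq:grad} and \eqref{eq:key}, we have $\partial_tf=\log(e^{m_t}-1)-\langle\alpha^{t-1}(m),c_t\rangle$. So $m$ is critical if and only if it is the vector which the recursion \eqref{eq:rec} produces from $a=\alpha(m)$. By lemma~\ref{lem:sigma}, a point $a$ is fixed if and only if the vector $m$ produced from it satisfies $\alpha(m)=a$. This proves the first assertion.

Let $C$ be the $n\times L$ matrix with columns $c_t$, and let $R$ be the matrix of $v\mapsto(\langle v,c_t\rangle)_t$. Let $U$ be the strictly lower triangular matrix with $U_{ts}=\langle c_s,c_t\rangle$ for $s<t$, and let $D=\diag\big(1/(1-e^{-m_t})\big)$. Then
$$
RC=U-U^{\top},\qquad \operatorname{Hess}f(m)=D+\tfrac12(U+U^{\top})=D+U-\tfrac12RC .
$$
Differentiating \eqref{eq:rec} gives $(D+U)\,dm=R\,da$. Hence $d_a\sigma=C(D+U)^{-1}R-1$. By Sylvester's determinant identity,
$$
\det(1-d_a\sigma)=2^n\det\big(1-\tfrac12(D+U)^{-1}RC\big)=2^n\,\frac{\det\operatorname{Hess}f(m)}{\det D}.
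$$
\end{proof}

\subsection{Regularity}

The tropicalisation of $\sigma$ is the piecewise linear map $\sigma^{\mathrm{trop}}(a)=\lim_{\lambda\to\infty}\sigma(\lambda a)/\lambda$.

\begin{lem}\label{lem:reg}
The form $q$ is regular if and only if $0$ is the only fixed point of $\sigma^{\mathrm{trop}}$.
\end{lem}

\begin{proof}
The map $\sigma^{\mathrm{trop}}$ is computed as in lemma~\ref{lem:sigma}, with $m_t=[\langle a^{t-1},c_t\rangle]_+$. As above, $\alpha$ is a bijection onto its fixed points from the set of vectors $m$ with $m_t=[m_t-(Am)_t]_+$ for all $t$. This equation says that $m_t\ge0$, $(Am)_t\ge0$ and $m_t(Am)_t=0$.
\end{proof}

\begin{lem}\label{lem:proper}
If $q$ is regular, the map $\nabla f:P\to\R^L$ is proper.
\end{lem}

\begin{proof}
Take a sequence of points $m\in P$ along which $\nabla f$ is bounded. Suppose that the sequence is unbounded. After extraction, $|m|\to\infty$ and $m/|m|\to v$, with $v\ge0$ and $v\ne0$. By \eqref{eq:grad}, we have $(Am)_t\ge\partial_tf$, whence $Av\ge0$. If $v_t>0$, then $\log(1-e^{-m_t})\to0$, whence $(Av)_t=0$. Thus $q(v)=0$, which contradicts regularity.

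So the sequence is bounded. By \eqref{eq:grad} again, each $\log(1-e^{-m_t})$ is bounded, and the $m_t$ stay away from $0$.
\end{proof}

\section{Dichotomy}\label{s:dicho}

In this section, $q$ is regular.

\subsection{Sublevel sets}

The orthant $P$ is not complete and $f$ is not proper, so the deformation lemma of Morse theory needs a proof.

\begin{lem}\label{lem:def}
Let $h:P\to\R$ be a smooth function equal to $f$ outside a compact subset of $P$. Let $b<b'\le\infty$, and suppose that $h$ has no critical value in $[b,b']$. Then $\{h\le b\}$ is a deformation retract of $\{h\le b'\}$.
\end{lem}

\begin{proof}
The vector field $\xi=-\nabla h/\sqrt{1+|\nabla h|^2}$ has length less than $1$, so its trajectories stay bounded in finite time. On a bounded subset of $P$, formula \eqref{eq:grad} shows that $\xi_t>0$ whenever $m_t$ is below some positive threshold. Hence a forward trajectory stays in a compact subset of $P$ in finite time, and the flow is defined for all positive times.

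By lemma~\ref{lem:proper}, the map $\nabla h$ is proper. Its length is therefore bounded below by a positive constant on the closed set $\{b\le h\le b'\}$. On this set, $h$ decreases along the flow at a rate bounded below by a positive constant. So each trajectory starting there meets the level $b$ transversally, after a finite time which depends continuously on the starting point. Stopping the flow at that time gives the deformation.
\end{proof}

\begin{lem}\label{lem:low}
If $b$ is smaller than every critical value of $f$, then $P_b=\{f\le b\}$ is homotopy equivalent to $Z$.
\end{lem}

\begin{proof}
Put $E=L\pi^2/6$, so that $q/2\le f\le q/2+E$. By lemma~\ref{lem:def}, we may decrease $b$ until $b+E$ is negative and smaller than every critical value. For $u<0$, the set $Z_u=\{m\in P: q(m)/2\le u\}$ is a deformation retract of $Z$, by scaling. Consider the inclusions
$$
Z_{b-E}\subset P_b\subset Z_b\subset P_{b+E}.
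$$
The composite of the first two is a homotopy equivalence. So is the composite of the last two, by lemma~\ref{lem:def}. The middle inclusion thus has both a left and a right homotopy inverse.
\end{proof}

\subsection{Proof of theorem \ref{theo:main}}\label{ss:proof}

a) If $\cat$ is not periodic, then $f$ has no critical point, by propositions~\ref{prop:fix} and~\ref{prop:crit}. By lemmas~\ref{lem:def} and~\ref{lem:low}, the cone $Z$ is homotopy equivalent to the convex set $P$.

b) Suppose that $\cat$ is periodic. The critical set of $f$ is compact by lemma~\ref{lem:proper}. By proposition~\ref{prop:crit}, so is the fixed set of $\sigma$. By proposition~\ref{prop:fix}, this set is a single point $a$, and $\det(1-d_a\sigma)>0$. Using proposition~\ref{prop:crit} again, we see that $f$ has exactly one critical point, and that its Hessian there has positive determinant. So this point is non-degenerate, of even index $2r$. Let $\kappa$ be the critical value.

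For small $\varepsilon>0$, the local construction in the proof of \cite[theorem 3.2]{Mi} gives a function $h$ with the following properties. It equals $f$ outside a compact neighbourhood of the critical point. It has no critical value in $[\kappa-\varepsilon,\infty)$. The set $\{h\le\kappa-\varepsilon\}$ deformation retracts onto $P_{\kappa-\varepsilon}$ with one $2r$-cell attached.

Apply lemma~\ref{lem:def} to $h$, and then lemma~\ref{lem:low}. We find that attaching one $2r$-cell to $Z$ yields a contractible space. If $r=0$, this forces $Z=\emptyset$. If $r\ge1$, the long exact sequence of the pair shows that the attaching map $S^{2r-1}\to Z$ is an isomorphism in integral homology. If $r\ge2$, attaching the cell does not change the fundamental group, so $Z$ is simply connected. The attaching map is then a homotopy equivalence by Whitehead's theorem. \qed

\subsection{Consequences}

The first consequence is a finite test for periodicity in terms of the principal minors of $A$. For $w\in\R^L$, put
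$$
\Psi(w)=A[w]_+-[-w]_+ .
$$
On the open orthant where the positive coordinates are those in $J$, the map $\Psi$ is linear, and its determinant is the principal minor $\det A_J$.

\begin{cor}
The map $\Psi$ is proper. Its degree is $1$ if $\cat$ is periodic, and $0$ otherwise.
\end{cor}

\begin{proof}
The map $\Psi$ is positively homogeneous, and by regularity it vanishes only at $0$. Hence it is proper. The formula $m_t=\log(1+e^{w_t})$ defines an orientation-preserving diffeomorphism $\R^L\to P$. By \eqref{eq:grad}, its composite with $\nabla f$ differs from $\Psi$ by a bounded map. So $\Psi$ and $\nabla f$ have the same degree. By theorem~\ref{theo:main}, the map $\nabla f$ has no zero in the non-periodic case. In the periodic case it has one zero, with positive Jacobian.
\end{proof}

In the periodic case, write $\chi$ for the cluster character $\chi_a$ attached to the unique fixed point of $\sigma$.

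\begin{cor}
Suppose that $\cat$ is periodic. If $G$ is a triangle autoequivalence such that $GT$ is reachable, then $\chi(GM)=\chi(M)$ for all reachable $M$. As $G$ varies, the objects $GT$ fall into finitely many isomorphism classes.
\end{cor}

\begin{proof}
Such a functor $G$ preserves the reachable objects. So on these objects the cluster character $\chi\circ G$ agrees with some $\chi_{a'}$. Since $G$ commutes with $\Sigma$, the point $a'$ is fixed by $\sigma$, and hence $a'=a$. The second assertion follows from lemma~\ref{lem:finite}, applied to the objects $GT_i$.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{Acyclic quivers}

Let $Q$ be acyclic, and number its vertices so that $b_{ij}\le0$ for $i<j$. Then $1,\ldots,n$ is a maximal green sequence with $c_t=e_t$, and $q$ is the usual Tits form. If $m\ge0$, $Am\ge0$ and $q(m)=0$, then $Am=0$, because the off-diagonal entries of $A$ are non-positive. So $q$ is regular if and only if no component of $Q$ is Euclidean. For connected $Q$, theorem~\ref{theo:main} reduces to the alternative between Dynkin quivers, where $r=0$, and wild quivers.

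For the Kronecker quiver, $q(m)=(m_1-m_2)^2$. The cone $Z$ is empty, although $\cat$ is not periodic. Thus regularity cannot be dropped.

\subsection{The Grassmannian $\Gr(3,10)$}

Let $I$ be the adjacency matrix of the diagram $A_6$, and put
$$
M=1-I,\qquad B=\begin{pmatrix}0&M\\-M&0\end{pmatrix},
$$
with vertices $i^+$ and $i^-$ for $1\le i\le6$. This is the square product of $A_2$ and $A_6$, the mutable part of a seed of $\Gr(3,10)$. Let $\mu_\pm$ be the mutation at all the vertices $i^\pm$. Then $\mu_+B=-B$, which is $B$ with the signs of the vertices exchanged.

By proposition~\ref{prop:known} d), the sequence $\mu_+\mu_-\mu_+$ is maximal green, of length $18$. Its $c$-vectors are the $e_{i^+}$, then the $e_{i^+}+e_{i^-}$, then the $e_{i^-}$. Any non-degenerate potential is therefore Jacobi-finite \cite{BDP}. Writing $m=(u,v,w)$ with $u,v,w\in\R^6$, we get
$$
q(m)=|u|^2+|v|^2+|w|^2+u\cdot Mv+v\cdot Mw+u\cdot Mw .
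$$

\emph{The form is regular.} Let $\rho$ be $\mu_+$ followed by the exchange of signs, acting on cluster coordinates. Then $\sigma=\rho^3$, and $\rho^{20}=1$ by Zamolodchikov periodicity \cite{Ke2}, \cite{IIKNS}. So a tropical point fixed by $\sigma$ is fixed by $\rho=\sigma^7$, and the corresponding vector $m$ has $u=v=w$. Now $0=q(m)=3\,u\cdot(2-I)u$ forces $u=0$.

\emph{The critical point.} A point with $u_i=v_i=w_i=\log\nu_i$ is critical if and only if
$$
\nu_i(\nu_i-1)=\nu_{i-1}\nu_{i+1}\quad(1\le i\le 6),\qquad \nu_0=\nu_7=1 .
$$
With $\varphi=(1+\sqrt5)/2$, a solution is $\nu=(\varphi^2,\varphi^3,2\varphi^2,2\varphi^2,\varphi^3,\varphi^2)$.

\emph{The index.} The Hessian at this point commutes with the permutations of $u,v,w$. On the subspace $u=v=w$ it acts as $2-I+\diag(1/(\nu_i-1))$, which is positive definite. On the orthogonal complement it acts as two copies of
$$
\tfrac12\Big(I+\diag\big(\sqrt5,\ \varphi,\ 2\sqrt5-3,\ 2\sqrt5-3,\ \varphi,\ \sqrt5\big)\Big).
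$$
The matrix in brackets has leading principal minors
$$
\sqrt5,\quad\varphi^2,\quad\varphi,\quad-\varphi^{-3},\quad-2,\quad-\varphi^3,
$$
so it has exactly one negative eigenvalue. Hence $r=1$, and the negative cone $Z\subset\R^{18}_{>0}$ has the homology of a circle.

\end{document}
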